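# Symmetric Linear Bäcklund Transformation for Discrete Equations on the Root Lattices of Types D and E

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bilinear equation on the cross-polytopes of the lattices $D_n$, $E_6$, $E_7$, $E_8$ is studied. Its initial value problem is solved, it has the Laurent property, and all its nowhere vanishing solutions are found. For $D_n$, $E_6$, $E_7$, linear Bäcklund transformation equations with the lattice symmetry are constructed and their consistency conditions are determined. All nowhere vanishing Bäcklund transforms of a solution are classified by a spectral parameter and a point of a minuscule variety.

## 1 Introduction

The discrete KP equation [1] comes with linear equations that serve both as a Lax pair and as the generator of an auto-Bäcklund transformation. Shinzawa and Saito [2] completed them to a system with the symmetry of the lattice $A_3$. Shinzawa [3] did the same for the discrete BKP and DKP equations, on the lattices $B_3$ and $D_4$. There the nonlinear equations appear as consistency conditions of the linear Bäcklund transformation equations (LBTE), and a solution of the LBTE is shown to exist and to solve the nonlinear equations again.

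The discrete KP and BKP equations are now understood in all dimensions [4, 5], and both have the Laurent property [6]. The lowest addition formulae of these hierarchies imply all their other equations [7]. For the DKP hierarchy, Pfaffian solutions and multicomponent difference equations are known [8, 9, 10].

For the exceptional types there are the hierarchies of Kac and Wakimoto [11], which involve infinitely many continuous times. Their lattice values have been studied for $GL_2$ and $GL_3$ in [12]. Noumi [13] solves a three-term system on $E_8$, coming from the Painlevé equations, layer by layer. For a single finite minuscule polytope, explicit quadrics are given in [14], and a Laurent phenomenon for the Cayley plane in [15].

Does the correspondence of [3] between lattices, polyhedra and LBTE continue to the exceptional lattices? If so, can one find all solutions and all their transforms? We obtain the following answers.

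First, for the discrete DKP equations in any dimension, every nowhere vanishing solution is a Pfaffian, and all solutions of its LBTE are found (Theorem 1). This sharpens the DKP result of [3].

Second, on $D_n$, $E_6$, $E_7$, $E_8$ we keep only the derivative-free equations of the homogeneous Kac–Wakimoto hierarchy. These identities are contained in [11]; we prove the converse. Every nowhere vanishing solution is the value at zero times of a $\tau$-function of the whole hierarchy. It is a Laurent polynomial in free initial values placed on one ray per root (Theorem 2).

Third, every minuscule weight gives a symmetric LBTE on simplices. For $E_6$, $E_7$ and the spinor weights of $D_n$ with $n\ge5$, its consistency is equivalent to the nonlinear equation (Theorem 3).

Fourth, the Bäcklund transforms of any nowhere vanishing solution are classified (Theorem 4). Up to a constant factor, they depend on 17 parameters for $E_6$ and on 28 for $E_7$.

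To our knowledge Theorems 2–4, the main results, are new. Section 2 explains the method for the DKP hierarchy. Sections 3 and 4 contain the main results, and Section 5 gives a Bäcklund transformation for $E_8$. The bilinear identities are derived in the Appendix.

Throughout, functions are complex valued and $\xi$ is a fixed real linear function that is injective on the weight lattice. A point $y'$ *precedes* $y$ if $|y'|<|y|$, or if $|y'|=|y|$ and $\xi(y')>\xi(y)$. "Higher" and "lower" refer to $\xi$.

## 2 Case of the DKP hierarchy

Let $n\ge4$ and $M=\{\pm e_i\}\subset\mathbb Z^n$. Put $f$ on the points of even coordinate sum and $g$ on the odd points. Take $\mu_1,\dots,\mu_4\in M$ on distinct axes, listed in increasing order of the axes, and let a subscript $i$ denote the shift by $\mu_i$. The discrete DKP equations and their LBTE are

$$f f_{1234}=f_{12}f_{34}-f_{13}f_{24}+f_{14}f_{23},\tag{1}$$

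$$f g_{123}=f_{12}g_3-f_{13}g_2+f_{23}g_1 .\tag{2}$$

For $n=4$ these are the equations of [3], with evident misprints corrected, after $f$ and $g$ are multiplied by $\prod_{i<j}z_{ij}^{k_ik_j}$. We call the LBTE *consistent* if, for every even $x$, arbitrary values of $g$ on $x+M$ extend to a solution on all odd points.

Introduce anticommuting variables $\chi_p$, where $p=(\mu,r)$, $\mu\in M$, $r\ge1$. Let $I(x)=\{(\mu,r):r\le(\mu,x)\}$. Let $\chi_x$ be the product of the $\chi_p$ with $p\in I(x)$, in decreasing order of the axis and then of $r$. Write $[\chi_x]u$ for the coefficient of $\chi_x$ in $u$. For a formal quadratic element $A=\frac12\sum A_{pq}\chi_p\chi_q$, the coefficient $[\chi_x]e^A$ is a Pfaffian.

**Theorem 1.** *For nowhere vanishing $f$ the following are equivalent:*

*(a) $f$ satisfies (1);*

*(b) $f(x)=f(0)[\chi_x]e^A$ for some $A$;*

*(c) the LBTE (2) is consistent.*

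*In that case the solutions of (2) are exactly $g(y)=[\chi_y]Be^A$, with $B=\sum B_p\chi_p$ arbitrary, and all of them satisfy (1).*

*Proof.* **(b)⇒(a).** We use the usual fermionic bilinear identity [8]. Since $A_{pq}$ is skew, the operator $S=\sum_p(\chi_p\otimes\partial_p+\partial_p\otimes\chi_p)$ commutes with $A\otimes1+1\otimes A$. Hence

$$S(e^A\otimes e^A)=0,\qquad S(e^A\otimes Be^A)=Be^A\otimes e^A .$$

Put $\varepsilon(x,y)=(-1)^{\sum_{i<j}x_iy_j}$. If $I(x+\mu)=I(x)\sqcup\{p\}$, then $\chi_p\chi_x=\varepsilon(\mu,x)\chi_{x+\mu}$. So for $y=x+\mu_1+\dots+\mu_m$ the coefficient of $\chi_y\otimes\chi_x$ in $S(u\otimes u')$ is

$$\sum_i(-1)^{m-i}\,[\chi_{y-\mu_i}]u\cdot[\chi_{x+\mu_i}]u' .$$

The case $m=4$ with $x$ odd gives (1). The case $m=3$ with $x$ even shows that $[\chi_y]Be^A$ solves (2).

**(a)⇒(b).** We run through the even points in order and adjust $A$. Suppose that (b) holds before $x\ne0$. It also holds at $x$ if $x$ is the last point occurring in some equation (1).

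Otherwise we find $p,q\in I(x)$ such that no earlier $I(x')$ contains both, and such that $I(x)\setminus\{p,q\}=I(x'')$ for an earlier $x''$. Then $[\chi_x]e^A$ is affine in $A_{pq}$ with slope $\pm f(x'')/f(0)\neq0$. So it can be adjusted without changing earlier values.

Write $x=\sum c_i\lambda_i$ with $\lambda_i\in M$ on distinct axes and $c_1\ge c_2\ge\dots\ge0$. There are three cases.

- If $c_3+c_4\ge2$, then $x$ is the unique longest point in the equation based at $x-\lambda_1-\dots-\lambda_4$ with directions $\lambda_1,\dots,\lambda_4$.
- If $c_3=0$, take $p=(\lambda_1,c_1)$ and $q=(\lambda_2,c_2)$. When $c_2=0$, take $q=(\lambda_1,c_1-1)$ instead.
- If $c_3=1$ and $c_4=0$, parity gives $c_1>c_2$. When $c_2=1$, label so that $\lambda_3$ is higher than $\lambda_2$. If $\lambda_3$ is the highest element of $M$ orthogonal to $\lambda_1,\lambda_2$, take $p=(\lambda_1,c_1)$ and $q=(\lambda_2,c_2)$. If not, some $\lambda'\in M$ orthogonal to $\lambda_1,\lambda_2,\lambda_3$ is higher than $\lambda_3$. Then $x$ is last in the equation of the first case, taken with $\lambda_4=-\lambda'$.

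The same procedure applies to a solution $g$ of (2). An odd point $y=\sum c_i\lambda_i$ is the last $g$-point of an equation (2) when $c_2+c_3\ge2$. This also holds when $y=c_1\lambda_1+\lambda_2$ and $\lambda_2$ is not the highest element orthogonal to $\lambda_1$. In the remaining cases $y$ is the first odd point with $p=(\lambda_1,c_1)\in I(y)$, and $B_p$ can be adjusted. Thus $g=[\chi_y]Be^A$.

**(a)⇒(c).** The value of $[\chi_y]Be^A$ at $y=\mu\in M$ is $B_{(\mu,1)}$, which is arbitrary. Now use translation invariance.

**(c)⇒(a).** Take $g_1=1$ and $g=0$ on the rest of $x+M$. Then (2) gives $fg_{1jk}=f_{jk}$. Substitution into the instance $f_{1234}g_1=f_{14}g_{123}-f_{13}g_{124}+f_{12}g_{134}$ of (2) gives (1).

Finally, substituting (2) into $f\cdot(g_1g_{234}-g_2g_{134}+g_3g_{124}-g_4g_{123})$ gives zero. This is (1) for $g$. ∎

## 3 Case of the Kac–Wakimoto hierarchies

Let $\Phi$ be a root system of type $D_n$ ($n\ge4$), $E_6$, $E_7$ or $E_8$, with $|\alpha|^2=2$. Let $Q$ be its root lattice, $W$ its Weyl group and $\theta$ its highest root. Fix a bimultiplicative $\varepsilon:Q\times Q\to\{\pm1\}$ with $\varepsilon(x,x)=(-1)^{|x|^2/2}$.

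For a dominant minuscule weight $\omega$ put $M=W\omega$, $Q_\omega=Q+\omega$ and $\varepsilon(x,\omega+y)=\varepsilon(x,y)$. The elements of $M$ are the shortest vectors of $Q_\omega$.

The discrete equation is

$$f(x)f(x+\nu)=\sum_{\{\alpha,\beta\}\subset\Phi,\ \alpha+\beta=\nu}\varepsilon(\alpha,\beta)\,f(x+\alpha)f(x+\beta),\qquad \nu\in Q,\ |\nu|^2=4 .\tag{3}$$

It pairs opposite vertices of a regular cross-polytope, and has 5, 6 and 8 terms for $E_6$, $E_7$ and $E_8$. For $D_n$ it consists of (1) and the $n$-term equations with $\nu=\pm2e_i$, so it is a reduction of the DKP system. We also consider (3) for functions on $Q_\omega$.

### Geometry of the lattice

For $y$ in $Q$ or $Q_\omega$, put $N(y)=\max_{\alpha\in\Phi}(\alpha,y)$, and let $R(y)$ be the set of roots attaining the maximum. Then $N(y)\ge2$ unless $y=0$ or $y\in M$. Let $\Phi_\alpha=\Phi\cap\alpha^\perp$, with Weyl group $W_\alpha$.

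**Lemma 1.** *Suppose $|(\beta,y)|\le1$ for all $\beta\in\Phi_\alpha$. Then $y=j\alpha+\lambda$ with $j\in\mathbb Z$ and $(\alpha,\lambda)\in\{0,1\}$. Here $\lambda\in\Phi\cup\{0\}$ if $y\in Q$, and $\lambda\in M$ if $y\in Q_\omega$. In each of the two lattices, the possible $\lambda$ with given $(\alpha,\lambda)$ form one $W_\alpha$-orbit.*

*Proof.* In types D and E the root $\theta$ is a fundamental weight. So $\Phi_\theta$ spans $Q\cap\theta^\perp$ over $\mathbb Z$, and the same holds for every root. A layer $(\alpha,\cdot)=\text{const}$ therefore projects onto one coset of the root lattice of $\Phi_\alpha$.

In such a coset, the vectors with all $|(\beta,\cdot)|\le1$ are the shortest ones and form one Weyl orbit [16]. Subtracting $j\alpha$ leads to the layer 0 or 1. The shortest points of these layers are $0$, roots, or elements of $M$, since each layer contains such points. ∎

The first step fails in type A.

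**Lemma 2.** *Let $N(y)\ge2$, $\alpha\in R(y)$, $\beta\in\Phi_\alpha$, $b=(\beta,y)\ge1$ and $\nu=\alpha+\beta$. Consider equation (3) at $x=y-\nu$. If $b\ge2$, all its points other than $y$ are shorter than $y$. If $b=1$, the only exceptions are the points $y-\nu+\delta$ with $\delta\in R(y)$ and $(\delta,\nu)=2$, which have the same length as $y$.*

*Proof.* If $\nu=\gamma+\delta$ with roots $\gamma,\delta$, then $(\gamma,y)=N(y)+b-(\delta,y)\ge b$. Equality holds exactly when $\delta\in R(y)$. Now use $|y-\gamma|^2-|y|^2=2-2(\gamma,y)$ and $|y-\nu|^2-|y|^2=4-2(N(y)+b)<0$. ∎

### Initial values

Let $\alpha^+$ be the highest root among those with $(\alpha,\alpha^+)=1$. For $j\ge1$ put

$$x_{\alpha,2j-1}=j\alpha,\qquad x_{\alpha,2j}=j\alpha+\alpha^+ .$$

Let $\Gamma$ consist of $0$ and these points. It is a union of zigzag rays, one for each root.

If $\alpha\ne\theta$, then $\alpha^+$ is higher than $\alpha$. Indeed, some simple root $\alpha_i$ has $(\alpha,\alpha_i)<0$. Either $\alpha+\alpha_i$ is a higher neighbour of $\alpha$, or $\alpha=-\alpha_i$ and an adjacent simple root is one.

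We have $N(x_{\alpha,k})=k+1$. The set $R(x_{\alpha,k})$ is $\{\alpha\}$ for $k\neq2$ and $\{\alpha,\alpha^+\}$ for $k=2$. So for $(\alpha,k)\ne(\theta,2)$ the root $\alpha$ is the lowest element of $R(x_{\alpha,k})$, and these points are distinct. The remaining point is a repetition: $x_{\theta,2}=x_{\theta^+,2}$.

The Appendix recalls the level one modules $\mathcal V_0$ and $\mathcal V_\omega$, their vectors $e^y$, the dual covectors $\langle y|$, and the root operators $X_{\alpha,k}$. They satisfy

$$\langle y|X_{\alpha,-k}=\begin{cases}0,&(\alpha,y)\le k,\\ -\varepsilon(\alpha,y)\langle y-\alpha|,&(\alpha,y)=k+1.\end{cases}\tag{4}$$

Order the pairs $(\alpha,k)$, $k\ge1$, by increasing $k$ and then by decreasing $\xi(\alpha)$. With later factors placed on the left, put

$$U=\prod_{(\alpha,k)}\exp(t_{\alpha,k}X_{\alpha,-k}),\qquad \tau(x)=\langle x|Ue^0 .$$

Each $\tau(x)$ is a polynomial in $t$ with integer coefficients, and $\tau$ solves (3) (Appendix A.2, A.3).

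**Theorem 2.**

*(i) For arbitrary nonzero values on $\Gamma$, there is a unique $t$ with $t_{\theta,2}=0$ such that the solution $F=F(0)\tau$ of (3) takes these values. Every $F(x)$ is a nonzero Laurent polynomial in the initial values, with integer coefficients.*

*(ii) Every nowhere vanishing solution of (3) equals the solution $F$ determined by its values on $\Gamma$.*

*Proof.* First we show that $\tau$ is triangular in $t$. Let $x\neq0$, let $k=N(x)-1$, and let $\alpha$ be the lowest root in $R(x)$. Every pair $(\beta,l)$ later than $(\alpha,k)$ has $(\beta,x)\le l$.

We also have $(\beta,x-\alpha)\le l$, both for these pairs and for $(\alpha,k)$ itself. This is immediate when $(\alpha,\beta)\ge0$ or $\beta=-\alpha$. When $(\alpha,\beta)=-1$, it follows from $(\beta,x)=(\alpha+\beta,x)-N(x)\le0$. Therefore (4) gives

$$\tau(x)=P_x\pm t_{\alpha,k}\,\tau(x-\alpha),\tag{5}$$

where $P_x$ and $\tau(x-\alpha)$ involve only parameters earlier than $t_{\alpha,k}$.

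Apply (5) to $x=x_{\alpha,k}$ with $(\alpha,k)\ne(\theta,2)$. The point $x-\alpha$ is $0$, $\alpha^+$ or $x_{\alpha,k-2}$, so it lies in $\Gamma$ and has already been treated. Hence

$$t_{\alpha,k}=\pm\frac{F(x)-F(0)P_x}{F(x-\alpha)}$$

determines the parameters successively, as Laurent polynomials with integer coefficients. This proves (i), except that the polynomials are nonzero.

Second, every $x\in Q\setminus\Gamma$ is the last point of some equation (3). Let $\alpha$ again be the lowest root in $R(x)$.

- If some $\beta\in\Phi_\alpha$ has $(\beta,x)\ge2$, Lemma 2 applies.
- If some negative root $\beta\in\Phi_\alpha$ has $(\beta,x)=1$, the points of equal length in Lemma 2 are $x-\beta+(\delta-\alpha)$ with $\delta\in R(x)$. All of them are higher than $x$.
- Otherwise $x$ satisfies the hypothesis of Lemma 1 and is dominant for $\Phi_\alpha$. Then $x=j\alpha$ or $x=j\alpha+\alpha^+$ with $j\ge1$, so $x\in\Gamma$.

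For a nowhere vanishing $f$, the equation just found can be solved for $f(x)$. Induction along the order proves (ii).

Finally, (5) and induction on $|x|$ show that each $\tau(x)$ is a nonzero polynomial in $t$. Algebraically independent parameters thus give a nowhere vanishing solution. By (ii), no $F(x)$ is the zero Laurent polynomial. ∎

In particular, generic initial values give nowhere vanishing solutions, and the initial values $1$ give an integer solution on the whole lattice.

## 4 Case of the minuscule weights of $D_n$, $E_6$ and $E_7$

For $f$ on $Q$ and $g$ on $Q_\omega$, define the LBTE by

$$f(x)g(x+d)=\sum_{\alpha\in\Phi,\ \mu\in M,\ \alpha+\mu=d}\varepsilon(\alpha,\mu)\,f(x+\alpha)g(x+\mu),\qquad d\in Q_\omega,\ |d|^2=|\omega|^2+2 .\tag{6}$$

The roots in the sum are those with $(\alpha,d)=2$. Any two of them have inner product 1, so $f$ and $g$ lie on two opposite regular simplices. For the vector weight of $D_n$, equation (6) is (2).

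Let $V=\bigoplus_{\mu\in M}\mathbb Ce^\mu$ be the minuscule representation, identified with the functions on $M$. Let $\mathcal C\subset V$ be the cone over the orbit of the highest weight line.

| Lattice, $\omega$ | Terms in (6) | $\mathbb P\mathcal C$ | $\dim\mathbb P\mathcal C$ |
|---|---|---|---|
| $D_n$, vector | 4 | quadric | $2n-2$ |
| $D_n$, spinor | $n$ | spinor variety | $n(n-1)/2$ |
| $E_6$ | 6 | Cayley plane | 16 |
| $E_7$ | 8 | Freudenthal variety | 27 |

Equations (3) and (6) have the lattice symmetry. They are invariant under translation by $Q$. For $w\in W$, the sign $b(\alpha,y)=\varepsilon(w\alpha,wy)\varepsilon(\alpha,y)$ is bimultiplicative and alternating on $Q$. So there is a sign function $s$ on $Q\cup Q_\omega$ with $s(y+\alpha)=s(y)s(\alpha)b(\alpha,y)$. The substitution $(f,g)\mapsto(s\cdot f\circ w,\ s\cdot g\circ w)$ preserves both equations. Exchanging $f$ and $g$ gives (6) for the coset $Q-\omega$.

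For $f=f(0)\tau$, $a\in\mathbb C$ and $v\in V$, put

$$g_{a,v}(y)=\langle y|Ue^{aL_{-1}}v .\tag{7}$$

This is polynomial in $a$ and linear in $v$, and its restriction to $M$ is $v$. By Appendix A.2, it solves (6) for all $v$, and it solves (3) for $v\in\mathcal C$.

### Consistency condition

As before, call (6) consistent if, for each $x\in Q$, arbitrary values on $x+M$ extend to a solution $g$.

**Theorem 3.** *Let $f$ be nowhere vanishing. If $f$ satisfies (3), then (6) is consistent. Conversely, consistency implies (3) for every $\nu$ such that $(\nu,\mu)=1$ for some $\mu\in M$.*

*For $E_6$, $E_7$, and the spinor weights of $D_n$ with $n\ge5$, consistency is therefore equivalent to (3).*

*Proof.* The first statement follows from Theorem 2, formula (7) and translation invariance.

For the converse it suffices to prove (3) at $x=0$. Let $F$ be the solution of Theorem 2(i) that agrees with $f$ on $\Gamma\supset\Phi\cup\{0\}$. Choose solutions $g$ and $G$ of (6), for $f$ and $F$ respectively, whose restriction to $M$ is $e^\mu$. Equation (6) at $x=0$ shows that $g=G$ at all points of norm $|\omega|^2+2$.

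Now use (6) with $x=\nu$ and $d=\mu-\nu$. Each product $f(x')g(y')$ in it has $x'+y'=\nu+\mu$ and $|y'-x'|^2=|\omega|^2+2$. Hence

$$|x'|^2+|y'|^2=|\omega|^2+4 .$$

The case $x'=0$ is impossible, because $|\nu+\mu|^2=|\omega|^2+6$. If $x'$ is a root, the terms for $(f,g)$ and $(F,G)$ agree. Otherwise $y'\in M$, and only $y'=\mu$ contributes. Subtracting the two equations gives $f(\nu)=F(\nu)$. Thus $f$ inherits (3) at $(0,\nu)$ from $F$.

In $E_6$ and $E_7$ the vectors of norm 4 form one $W$-orbit. One of them is the sum of the simple root dual to $\omega$ and a simple root orthogonal to it, and this has $(\nu,\omega)=1$. In $D_n$ with $n\ge5$, the vectors $2e_1$ and $e_1+\dots+e_4$ both have inner product 1 with a spinor weight of either parity. ∎

### Auto-Bäcklund transformation

**Theorem 4.** *Let $f$ be a nowhere vanishing solution of (3), written as in Theorem 2.*

*(i) For $(a,v)\in\mathbb C\times\mathcal C$, the function $g_{a,v}$ solves (6) and (3). It vanishes nowhere if $(a,v)$ lies outside a countable union of proper subvarieties.*

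*(ii) Every nowhere vanishing $g$ that solves (6) and (3) equals $g_{a,v}$ for exactly one $(a,v)\in\mathbb C\times\mathcal C$.*

*Proof.* By Appendix A.4, for each $y$ the function $(a,v)\mapsto g_{a,v}(y)$ is not identically zero on $\mathbb C\times V$. Since $\mathcal C$ is irreducible and spans $V$, this proves (i). We prove (ii) in four steps.

**Step 1: the point $v$.** Choose constants $c_\alpha$ such that

$$v=g(\omega)\exp\Big(\sum_{(\alpha,\omega)=1}c_\alpha X_{-\alpha,0}\Big)e^\omega\in\mathcal C$$

agrees with $g$ at $\omega$ and at all $\omega-\alpha\in M$. This is possible because the coefficient of $e^{\omega-\alpha}$ is $\pm g(\omega)c_\alpha$.

For any other $\mu\in M$, the vector $x=\mu-\omega$ has $N(x)=2$ and is not a root. Take $\alpha\in R(x)$. By Lemma 1, some $\beta\in\Phi_\alpha$ has $(\beta,x)=2$. Put $\nu=\alpha+\beta$. By the proof of Lemma 2, every root $\gamma$ with $(\gamma,\nu)=2$ has $(\gamma,x)=2$, and hence $(\gamma,\mu)=1$.

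So the cross-polytope with vertices $\mu$, $\mu-\nu$, $\mu-\gamma$ lies in $M$, and $\mu$ is its unique vertex farthest from $\omega$. Both $g$ and $v=g_{0,v}|_M$ satisfy (3) on it. Induction on $|\mu-\omega|$ gives $g|_M=v$.

**Step 2: the parameter $a$.** By Appendix A.1, $g_{a,v}(y)=\langle y|U_av$, where $U_a$ is obtained from $U$ by the replacement $X_{\alpha,-k}\mapsto X_{\alpha,-k}-kaX_{\alpha,-k-1}+\cdots$. Up to degree 2, the only dependence of $U_a$ on $a$ is the term $-a\sum_\alpha t_{\alpha,1}X_{\alpha,-2}$. By (4),

$$g_{a,v}(\theta+\omega)=g_{0,v}(\theta+\omega)\pm a\,t_{\theta,1}\,g(\omega).$$

Here $t_{\theta,1}=\pm f(\theta)/f(0)\ne0$. Thus exactly one $a$ makes $\Delta=g-g_{a,v}$ vanish at $\theta+\omega$.

We now prove $\Delta=0$ by induction on length. Let $y\notin M$, and assume that $\Delta$ vanishes at all shorter points.

**Step 3: all points but one orbit.** Take $\alpha\in R(y)$. If some $\beta\in\Phi_\alpha$ has $(\beta,y)\ge2$, then (3) and Lemma 2 give $\Delta(y)=0$. Otherwise Lemma 1 gives $y=j\alpha+\mu$ with $j\ge1$, $\mu\in M$ and $(\alpha,\mu)\in\{0,1\}$.

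For any $\mu_0\in M$ orthogonal to $\alpha$, equation (6) with $d=\alpha+\mu_0$ expresses $g(y)$ through $g(y-\alpha)$ and the values $g(y-\gamma)$ with $(\gamma,\alpha)=(\gamma,\mu_0)=1$. The point $y-\alpha$ is shorter than $y$, and $y-\gamma$ is shorter when $(\gamma,y)\ge2$.

- If $(\alpha,\mu)=0$, take $\mu_0=\mu$. Then $(\gamma,y)=j+1\ge2$.
- If $(\alpha,\mu)=1$, take any $\mu_0$. Since $\mu-\alpha\in M$, we have $(\gamma,\mu)=(\gamma,\mu-\alpha)+1\ge0$. So $(\gamma,y)\ge j$.

Hence $\Delta(y)=0$, except possibly when $y=\alpha+\mu$ with $(\alpha,\mu)=1$. By Lemma 1 these remaining points form the orbit $W(\theta+\omega)$. Each of them has $R(y)=\{\alpha\}$.

**Step 4: the orbit $W(\theta+\omega)$.** Let $y=\alpha+\mu$ be in this orbit. In each of the following two situations, $\Delta(y)=0$ is equivalent to $\Delta(y-\beta)=0$.

(A) The root $\beta$ has $(\beta,\alpha)=0$ and $(\beta,\mu)=1$. Then (3) and Lemma 2 give

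$$g(y-\alpha-\beta)\,\Delta(y)=\pm g(y-\alpha)\,\Delta(y-\beta).$$

(B) The root $\beta$ has $(\beta,\alpha)=1$ and $(\beta,\mu)=0$. Use (6) with $d=\beta+\mu$. Any other root $\gamma$ in it has $(\gamma,\beta)=(\gamma,\mu)=1$. The root $\alpha'=\alpha-\beta$ also has $(\alpha',\mu)=1$. Then $(\gamma,\alpha')\ge0$, since otherwise $\gamma+\alpha'$ would be zero or a root with inner product 2 with $\mu$. So $(\gamma,\alpha)\ge1$ and $(\gamma,y)\ge2$, and

$$f(\alpha')\,\Delta(y)=\pm f(\alpha)\,\Delta(y-\beta).$$

The weights $\theta$ and $\omega$ are distinct fundamental weights. So for each simple reflection $s_i$, the points $w(\theta+\omega)$ and $ws_i(\theta+\omega)$ are equal, or are related by (A) or (B) with $\beta=w\alpha_i$. Since $\Delta(\theta+\omega)=0$, it follows that $\Delta$ vanishes on the whole orbit. This completes the induction. ∎

Step 1 also shows a difference from the DKP case. If $v\notin\mathcal C$ has no zero entry, then $g_{a,v}$ solves the LBTE but violates (3). The linear equations alone do not give an auto-Bäcklund transformation of (3), and Theorem 4 identifies exactly which nowhere vanishing solutions do.

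## 5 Case of the lattice $E_8$

Theorem 2 covers $E_8$, but there is no minuscule weight. One can instead put both $f$ and $g$ on $Q$ and polarize (3):

$$f(x)g(x+\nu)+g(x)f(x+\nu)=\sum_{(\alpha,\beta)\in\Phi^2,\ \alpha+\beta=\nu}\varepsilon(\alpha,\beta)\,f(x+\alpha)g(x+\beta).\tag{8}$$

This sixteen-term equation is linear in $g$, is symmetric in $f$ and $g$, and has the lattice symmetry.

**Proposition 5.** *Let $f=f(0)\tau$ and $a\in\mathbb C$, and let $X\in\mathfrak e_8$ be conjugate to a root vector. Then $g(x)=\langle x|Ue^{aL_{-1}}X_{-1}e^0$ solves (8), and both $g$ and $f+g$ solve (3).*

*Proof.* Since $X_{\theta,-1}^2e^0=0$, conjugation gives $\exp(sX_{-1})e^0=e^0+sX_{-1}e^0$. By Appendix A.2, $f+sg$ solves (3) for all $s$. Compare powers of $s$. ∎

We do not prove that these exhaust the transforms defined by (8). The non-simply-laced lattices are not treated here.

## Appendix: discrete formulae from the bilinear identity

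### A.1 Vertex operators

Let $\mathfrak h=Q\otimes\mathbb C$ and $[h_k,h'_l]=k(h,h')\delta_{k+l,0}$. For $\lambda=0$ or $\omega$, put

$$\mathcal V_\lambda=\mathbb C[h_{-k}:k\ge1]\otimes\bigoplus_{y\in Q+\lambda}\mathbb Ce^y,\qquad h_0e^y=(h,y)e^y .$$

The operator $L_0$ gives $e^y$ the degree $|y|^2/2$ and $h_{-k}$ the degree $k$. The covector $\langle y|$ extracts the coefficient of $1\otimes e^y$; it evaluates a $\tau$-function at zero times. Set

$$E_\alpha(z)=\exp\Big(\sum_{j\ge1}\frac{\alpha_{-j}z^j}{j}\Big)\exp\Big(-\sum_{j\ge1}\frac{\alpha_jz^{-j}}{j}\Big),$$

and define $X_\alpha(z)=\sum_kX_{\alpha,k}z^{-k-1}$ by

$$X_\alpha(z)(u\otimes e^y)=\varepsilon(\alpha,y)\,z^{(\alpha,y)}E_\alpha(z)u\otimes e^{y+\alpha}.$$

We use three standard facts [11, 17].

1. These operators give an integrable level one representation of the affine Lie algebra. The lowest degree part of $\mathcal V_\omega$ is $V$.
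2. The operator defined by $L_{-1}e^y=y_{-1}e^y$ and $[L_{-1},h_{-k}]=kh_{-k-1}$ satisfies $[L_{-1},X_{\alpha,k}]=-kX_{\alpha,k-1}$.
3. With an orthonormal basis $h^i$ of $\mathfrak h$, the operator
$$\Omega=L_0\otimes1+1\otimes L_0-\sum_{k,i}h^i_k\otimes h^i_{-k}+\sum_{k,\alpha}X_{-\alpha,k}\otimes X_{\alpha,-k}$$
commutes with the diagonal action of the affine algebra.

Infinite products and sums of degree-raising operators act on the completion by degree. From the definition,

$$\langle y|X_\alpha(z)=-\varepsilon(\alpha,y)\,z^{(\alpha,y)-2}\,\langle y-\alpha|\exp\Big(-\sum_j\frac{\alpha_jz^{-j}}{j}\Big).$$

This gives (4) for every integer $k$.

Put $U_a=e^{-aL_{-1}}Ue^{aL_{-1}}$. By fact 2, it arises from $U$ by the replacement

$$X_{\alpha,-k}\mapsto\sum_{j\ge0}\binom{-k}{j}a^jX_{\alpha,-k-j}.$$

Since $\langle y|L_{-1}=0$ and $L_{-1}e^0=0$, we have $\tau(x)=\langle x|U_ae^0$ and $g_{a,v}(y)=\langle y|U_av$.

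### A.2 Bilinear identities

Let $d=y-x$ satisfy $(\alpha,d)\le2$ for all roots. By (4), the covector $\langle x|X_{-\alpha,k}\otimes\langle y|X_{\alpha,-k}$ vanishes unless $(\alpha,d)=2$ and $k=(\alpha,y)-1$. Hence

$$(\langle x|\otimes\langle y|)\,\Omega=\tfrac12|d|^2\,\langle x|\otimes\langle y|+\sum_{(\alpha,d)=2}\varepsilon(\alpha,d)\,\langle x+\alpha|\otimes\langle y-\alpha| .\tag{9}$$

The condition on $d$ holds when $|d|^2=4$, by the Cauchy–Schwarz inequality. It also holds for the vectors $d$ in (6), since $(\alpha,d)\ge3$ would give $|d-\alpha|<|\omega|$. Note also that $\varepsilon(\alpha,d)=-\varepsilon(\alpha,d-\alpha)$.

Directly from the definition,

$$\Omega(e^0\otimes e^0)=0,\qquad\Omega(e^\omega\otimes e^\omega)=0,\qquad\Omega(e^0\otimes v)=\tfrac12|\omega|^2\,e^0\otimes v\quad(v\in V).$$

By fact 3, $\Omega(u\otimes u)=0$ also holds for $u\in\mathcal C$ and for $u=\exp(sX_{-1})e^0$. Apply $U_a\otimes U_a$ to these identities and use (9). We obtain (3) for $\langle y|U_au$ whenever $\Omega(u\otimes u)=0$, and (6) for the pair $(\tau,g_{a,v})$.

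### A.3 Integrality

Normal ordering gives

$$\langle x|X_{\beta_1}(z_1)\cdots X_{\beta_r}(z_r)e^0=\pm\prod_{p<q}(z_p-z_q)^{(\beta_p,\beta_q)}$$

if $\sum\beta_p=x$, expanded in $|z_1|>\dots>|z_r|$, and zero otherwise. The coefficient of $\prod t_{\alpha,k}^{m_{\alpha,k}}$ in $\tau(x)$ is a coefficient of this series divided by $\prod m_{\alpha,k}!$. The variables come in blocks of sizes $m_{\alpha,k}$, and the required monomial is symmetric in each block.

The series is the product of the Vandermonde determinants of the blocks with an integer series that is antisymmetric in each block. Each of the $\prod m_{\alpha,k}!$ terms of the Vandermonde product contributes the same integer. So the quotient is an integer. By degree, only finitely many monomials in $t$ occur.

### A.4 Nonvanishing of the transforms

We use the standard intertwining operators $\psi_v(a)=\sum_m\psi_{v,m}a^m$ from $\mathcal V_0$ to $\mathcal V_\omega$. They are linear in $v\in V$, and

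$$\psi_{e^\mu}(a)(u\otimes e^x)=\varepsilon(x,\mu)(-a)^{(\mu,x)}E_\mu(a)u\otimes e^{x+\mu}.$$

Then $\psi_v(a)e^0=e^{aL_{-1}}v$. The two products of $X_\alpha(z)$ and $\psi_{e^\mu}(a)$ are the two expansions of $(z-a)^{(\alpha,\mu)}$ times one normally ordered expression. Since $(\alpha,\mu)\ge-1$, this gives

$$[X_{\alpha,k},\psi_{v,m}]=\psi_{X_{\alpha,0}v,\ m-k}.$$

Fix $y\in Q_\omega$ and $\mu\in M$, and put $m=(\mu,y-\mu)$. As in (4), $\langle y|\psi_{e^\mu,m}=\pm\langle y-\mu|$. By the commutator formula, $U^{-1}\psi_{e^\mu,m}U=\sum_{l\ge m}\psi_{v_l,l}$ for some $v_l\in V$. Therefore

$$\pm\tau(y-\mu)=\sum_{l\ge m}\langle y|U\psi_{v_l,l}e^0 .$$

The $l$-th term is the coefficient of $a^l$ in $g_{a,v_l}(y)$. If $\tau$ vanishes nowhere, one of these coefficients is nonzero, as required.

## References

1. R. Hirota, J. Phys. Soc. Japan 50 (1981) 3785; T. Miwa, Proc. Japan Acad. A 58 (1982) 9.
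2. N. Shinzawa and S. Saito, J. Phys. A 31 (1998) 4533.
3. N. Shinzawa, *Symmetric linear Bäcklund transformation for discrete BKP and DKP equations*, arXiv:solv-int/9907016.
4. A. Doliwa, arXiv:1006.3380 and arXiv:nlin/0601057.
5. V. E. Adler, A. I. Bobenko and Yu. B. Suris, *Classification of integrable discrete equations of octahedron type*, arXiv:1011.3527.
6. S. Fomin and A. Zelevinsky, *The Laurent phenomenon*, arXiv:math/0104241.
7. Y. Shigyo, *On addition formulae of KP, mKP and BKP hierarchies*, SIGMA 9 (2013) 035.
8. V. G. Kac and J. van de Leur, *The geometry of spinors and the multicomponent BKP and DKP hierarchies*, CRM Proc. Lecture Notes 14 (1998).
9. C. R. Gilson, J. J. C. Nimmo and S. Tsujimoto, *Pfaffianization of the discrete KP equation*, J. Phys. A 34 (2001) 10569.
10. A. Savchenko and A. Zabrodin, *Multicomponent DKP hierarchy and its dispersionless limit*, arXiv:2407.12424.
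11. V. G. Kac and M. Wakimoto, *Exceptional hierarchies of soliton equations*, Proc. Sympos. Pure Math. 49 (1989); V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Ch. 14.
12. D. Addabbo and M. Bergvelt, *τ-functions, Birkhoff factorizations and difference equations*, arXiv:1605.00192.
13. M. Noumi, *Remarks on τ-functions for the difference Painlevé equations of type E₈*, arXiv:1604.06869.
14. K. Calvert, A. Dermenjian, A. Fink and B. Smith, *Quadratic exchange equations for Coxeter matroids*, arXiv:2511.13498.
15. O. Daisey and T. Ducat, *A Laurent phenomenon for the Cayley plane*, arXiv:2310.10223.
16. N. Bourbaki, *Lie Groups and Lie Algebras*, Ch. VI and Ch. VIII, §7.3.
17. I. B. Frenkel and V. G. Kac, Invent. Math. 62 (1980) 23; I. Frenkel, J. Lepowsky and A. Meurman, *Vertex Operator Algebras and the Monster*, Ch. 7–8.
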